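\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\operatorname{Im}}

\title{A Short Proof of Higher-Order Coverage Expansions\\
for Batching Methods via Cauchy's Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With a fixed number $K$ of batches, the statistics behind batching methods have $t$-limits, and the usual Edgeworth theory does not directly describe their coverage errors. He and Lam obtained expansions of these errors for four such methods. We give a short proof that handles all four together. One application of Cauchy's estimate replaces the term-by-term analysis of an implicit function, and one sign change gives the improved error of symmetric intervals. The proof needs fewer batches: $K\ge r+2$ instead of $K\ge r+3$ for an expansion with $r$ terms, and $K\ge3$ instead of $K\ge4$ for symmetric intervals. We also show by examples that the hypotheses in the arXiv statement of the theorem are short by one moment and one derivative. We prove the asserted remainder with these added, and a slightly weaker remainder without them.
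\end{abstract}

{\small\noindent\textbf{\textit{Keywords---}} Batching methods, coverage errors, Edgeworth expansion, $t$-statistics, Cauchy's estimate}

\section{Introduction}

Batching methods build a confidence interval (CI) from the spread of a few estimates, each computed on a separate part of the data. They require no formula for the variance, which makes them a standard choice in simulation output analysis \citep{AG}. When there are $K$ batches of size $n$, and $n$ grows with $K$ fixed, the associated statistics converge to the $t$-distribution with $K-1$ degrees of freedom.

The speed of this convergence governs the coverage error. The main theorem of \citet[Theorem~2]{HL21} expands that error in powers of $n^{-1/2}$ when the target is a smooth function of a mean. It covers batching, sectioning, sectioning-batching and the sectioned jackknife. The obstacle is that the denominator of the statistic stays random in the limit and can be close to zero, where the statistic is not smooth. Their proof rewrites the coverage event as a threshold on one coordinate. It then determines the form of every derivative and remainder of a composite square root, of the threshold, and of the powers of the threshold. Further arguments control the boundary term in the Edgeworth approximation and treat symmetric CIs method by method.

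In this paper we keep the threshold and dispense with these calculations. Let $\rho$ be the limiting denominator. We show that the threshold is a holomorphic function of $h=n^{-1/2}$ on a disc of radius about $\rho$, on which it moves by at most about $\rho$. By Cauchy's estimate, the $j$-th coefficient of the conditional coverage probability is then at most of order $\rho^{1-j}$. This is integrable when $j<K$, and dominated convergence completes the expansion. The only result on Edgeworth expansions that we use is the classical one for a sum of i.i.d.\ vectors, from which He and Lam also start.

Our contributions are the following.
\begin{enumerate}
\item \emph{One short proof for all methods:} The argument consists of two lemmas and a symmetry. It uses only the linear parts of the numerator and denominator, which are common to the four methods.
\item \emph{Fewer batches:} A remainder $O(n^{-(r+1)/2})$ needs only $K\ge r+2$. A symmetric CI has error $O(n^{-1})$ once $K\ge3$, which is best possible for sectioning. For the other three methods any $K\ge2$ will do.
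\item \emph{Corrected regularity conditions:} The theorem in \citet{HL21} is stated with $r+2$ moments and $r+1$ derivatives. In that form it is false, and neither condition is sufficient even when the other is strengthened. We prove it with $r+3$ moments and $r+2$ derivatives. Under the original conditions we prove the expansion with remainder $o(n^{-r/2})$, and show that this exponent cannot be improved.
\end{enumerate}

Section~\ref{sec:lit} discusses earlier work, Section~\ref{sec:methods} defines the methods, and Section~\ref{sec:main} states the results. The whole proof of the main theorem is in Appendix~\ref{app:main}. Appendix~\ref{app:other} proves two complementary propositions, and Appendix~\ref{app:edge} states the classical expansion that we use.

\section{Literature review}\label{sec:lit}

The closest work is \citet{HL21}, which contains the only proof of the theorem known to us. A journal version appeared as \citet{HL24}. All our comparisons, including the correction, refer to the arXiv version; we have not examined the journal text, whose hypotheses may differ. Two ideas below are due to He and Lam: solving for a threshold in one coordinate given the others, and using parity for symmetric CIs. We use none of their lemmas.

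Expansions for sums of random vectors are developed in \citet{BR}, where Cauchy's estimate is applied to characteristic functions. \citet{BG} transfer these expansions to smooth functions of means; see also \citet{Sk} and \citet{Hall}. We borrow their device of replacing a function by its Taylor polynomial at the cost of a thin set. Their change of variables underlies Proposition~\ref{prop:allK}. It needs a linear part of full rank, which the numerator and the deviations of sectioning do not jointly have.

Among other expansions with $t$-limits, \citet{ZS} treat a fixed number of groups from a Gaussian time series, while \citet{Lam} and \citet{HLY} treat bootstraps with a fixed number of resamples. For sums of scalar variables, the link between tail conditions and the order of the Edgeworth remainder is classical \citep{Ib}. One of our counterexamples is an explicit instance of it.

\section{Batching methods}\label{sec:methods}

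Let $X_1,\dots,X_{nK}$ be i.i.d.\ in $\R^d$ with law $P$ and mean $m$. The target is $\psi=f(m)$ for a Borel function $f:\R^d\to\R$. Split the data into $K\ge2$ batches of size $n$. Write $\bar X_i$ for the mean of batch $i$, $\bar X$ for the overall mean, and $\bar X_{(i)}=(K\bar X-\bar X_i)/(K-1)$ for the mean without batch $i$. Put $\bar f=K^{-1}\sum_i f(\bar X_i)$. Each method specifies a center $\hat\psi$ and deviations $\Delta_1,\dots,\Delta_K$.
\begin{itemize}
\item \underline{Batching (B):} $\hat\psi=\bar f$ and $\Delta_i=f(\bar X_i)-\bar f$.
\item \underline{Sectioning (S):} $\hat\psi=f(\bar X)$ and $\Delta_i=f(\bar X_i)-f(\bar X)$.
\item \underline{Sectioning-batching (SB):} $\hat\psi=f(\bar X)$ and $\Delta_i=f(\bar X_i)-\bar f$.
\item \underline{Sectioned jackknife (SJ):} $\hat\psi=\bar J$ and $\Delta_i=J_i-\bar J$, where $\bar J$ is the average of the pseudovalues $J_i=Kf(\bar X)-(K-1)f(\bar X_{(i)})$.
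\end{itemize}
In each case the statistic is
\[
W=\frac{N}{|D|},\qquad N=\sqrt K\,(\hat\psi-\psi),\qquad D=\frac{(\Delta_1,\dots,\Delta_K)}{\sqrt{K-1}},
\]
where $|\cdot|$ is the Euclidean norm. If $D=0$, we set $W=\pm\infty$ according to the sign of $N$, and give $0/0$ any fixed value. The symmetric CI is $\hat\psi\pm q|D|/\sqrt K$, so coverage is determined by the distribution of $W$. We write $t_{K-1}$ for a $t$-variable with $K-1$ degrees of freedom.

\section{Expansions for batching statistics with $t$-limits}\label{sec:main}

We assume throughout that $X_1$ has a nonsingular covariance matrix, that $\nabla f(m)\neq0$, and that Cram\'er's condition holds:
\begin{equation}\label{eq:cramer}
\limsup_{|u|\to\infty}\big|Ee^{i\langle u,X_1\rangle}\big|<1 .
\end{equation}
For an integer $s\ge1$, the remaining regularity condition is
\[
(H_s)\qquad E|X_1|^{s+2}<\infty,\ \text{ and $f$ is $s+1$ times differentiable near $m$.}
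\]

\begin{thm}[Coverage expansion for the four methods]\label{thm:main}
Assume $(H_s)$ and $K\ge s+1$, and let $W$ be any of the four statistics. For each $q\in\R$ there are numbers $c_1(q),\dots,c_s(q)$, depending on the method, $K$, $P$ and $f$ but not on $n$, such that
\begin{equation}\label{eq:main}
P(W\le q)=P(t_{K-1}\le q)+\sum_{j=1}^s c_j(q)\,n^{-j/2}+o(n^{-s/2}).
\end{equation}
The probability $P(W<q)$ has the same expansion, and $c_j(-q)=(-1)^{j+1}c_j(q)$. Hence, for $q\ge0$,
\begin{equation}\label{eq:sym}
P(|W|\le q)=P(|t_{K-1}|\le q)+2\sum_{j\le s,\ j\text{ even}}c_j(q)\,n^{-j/2}+o(n^{-s/2}).
\end{equation}
\end{thm}

Taking $s=r+1$, $s=r$ and $s=2$ gives the three parts of the next statement.

\begin{cor}[The expansions of He and Lam]\label{cor:HL}
Let $r\ge1$ be an integer and let $W$ be any of the four statistics.
\begin{enumerate}
\item[(i)] Under $(H_{r+1})$ and $K\ge r+2$,
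\[
P(W\le q)=P(t_{K-1}\le q)+\sum_{j=1}^r c_j(q)\,n^{-j/2}+O(n^{-(r+1)/2}).
\]
\item[(ii)] Under $(H_r)$ and $K\ge r+1$, the same holds with remainder $o(n^{-r/2})$.
\item[(iii)] Under $(H_2)$ and $K\ge3$, $P(|W|\le q)=P(|t_{K-1}|\le q)+O(n^{-1})$.
\end{enumerate}
\end{cor}

\citet[Theorem~2]{HL21} assert the conclusion of (i) for $K\ge r+3$ and that of (iii) for $K\ge4$, both under $(H_r)$. For $r\ge2$, their second assertion is contained in (iii). Their first assertion, and the second when $r=1$, need the stronger condition $(H_{r+1})$ used above. The discrepancy appears to be an indexing slip, since their Appendix~D.3 itself applies the Edgeworth theorem with $r+3$ moments. The next proposition shows that no argument can reach these conclusions from $(H_r)$.

\begin{prop}[Insufficiency of $(H_r)$]\label{prop:counter}
Fix $r\ge1$, $K\ge2$ and $0<\epsilon<1$. There are models satisfying the standing assumptions with the following properties.
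\begin{enumerate}
\item[(a)] The data are normal, $(H_r)$ holds, and for all four statistics $n^{(r+\epsilon)/2}\big(P(W\le0)-\frac12\big)$ has a finite nonzero limit.
\item[(b)] The function $f$ is linear, $(H_r)$ holds, and the conclusion of (a) is again true.
\item[(c)] $(H_1)$ holds, and for S and SB there are $q,c>0$ such that, for all large $n$,
\[
P(|W|\le q)\ge P(|t_{K-1}|\le q)+c\,n^{-(1+\epsilon)/2}.
\]
\end{enumerate}
\end{prop}

We turn to the number of batches. For sectioning with $K=2$, \citet[Proposition~1]{HL21} give a smooth model whose symmetric coverage error is not $O(n^{-1})$. The bound $K\ge3$ in (iii) is therefore sharp. The other methods need no restriction, because their deviations sum to zero. This fact is not used in the proof of Theorem~\ref{thm:main}.

\begin{prop}[Any number of batches for B, SB and SJ]\label{prop:allK}
For B, SB and SJ, the conclusions of Theorem~\ref{thm:main} hold under $(H_s)$ for every $K\ge2$.
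\end{prop}

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Constants $C$ may change from line to line and depend only on $P,f,K,s,q$ and the method. We write $\phi$ for the standard normal density in the dimension of its argument.

\paragraph{Coordinates.}
After an affine change of the data and a shift and positive rescaling of $f$, none of which alters $W$, we have $m=0$, $\operatorname{Cov}(X_1)=I$, $f(0)=0$ and $|\nabla f(0)|=1$. Regard $N$ and $D$ as functions of the vector $x=(x_1,\dots,x_K)\in\R^{dK}$ of batch means. These functions do not depend on $n$. With $y_i=\nabla f(0)^\top x_i$, their linear parts are, for all four methods,
\[
\sqrt K\,\bar y\qquad\text{and}\qquad (y_1-\bar y,\dots,y_K-\bar y)/\sqrt{K-1}.
\]
Rotate $\R^{dK}$ so that $\sqrt K\bar y$ is the first coordinate, and write points as $(z,b)\in\R\times\R^{dK-1}$. The second linear part does not involve $z$. It equals $\Lambda b$ for a matrix $\Lambda$ of rank $K-1$. Substituting the Taylor expansion of $f$ gives
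\begin{equation}\label{eq:taylor}
(N,D)(x)=(z,\Lambda b)+Q(x)+o(|x|^{s+1})\qquad\text{as } x=(z,b)\to0,
\end{equation}
where $Q=(Q_N,Q_D)$ is a polynomial map with no constant or linear terms. Put $\rho=\rho(b)=|\Lambda b|$. If $(z,b)$ is standard normal, then $(K-1)\rho^2$ is $\chi^2_{K-1}$ and $z/\rho$ is distributed as $t_{K-1}$.

\paragraph{The threshold.}
Let $\tilde Q(x)=\chi(x/\delta)Q(x)$, where $\chi$ is smooth, compactly supported and equal to $1$ on the unit ball. Since $Q$ vanishes to second order, $|\tilde Q(x)|\le C|x|^2$ everywhere and $\tilde Q$ has Lipschitz constant $O(\delta)$. Fix $\delta\le1$, the same for $q$ and $-q$, so that this constant is at most $1/(2+2|q|)$. For real $h\ne0$ and $a=(z,b)$, define
\[
G_h(a)=z+h^{-1}\tilde Q_N(ha)-q\,\big|\Lambda b+h^{-1}\tilde Q_D(ha)\big|,
\qquad G_0(a)=z-q\rho .
\]
Then $G_h$ is Lipschitz in $a$, uniformly in $h$, and it increases in $z$ with slope at least $1/2$. So $G_h(\cdot,b)$ has a unique zero $\tau(h,b)$, and
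\begin{equation}\label{eq:crude}
|\tau(h,b)-q\rho|\le 2|G_h(q\rho,b)|\le C|h||b|^2 .
\end{equation}

\paragraph{The expansion.}
Stack the $l$-th observations of the $K$ batches into one vector, for $l=1,\dots,n$. These vectors are i.i.d.\ with law $P^{\otimes K}$, which inherits \eqref{eq:cramer} and the moment condition. Their normalized sum is $A=\sqrt n(\bar X_1,\dots,\bar X_K)$, which we read in the rotated coordinates. Let $w_h$ be its Edgeworth density from Theorem~\ref{thm:BR}, and put
\[
F_q(h)=\int_{\{G_h\le0\}}w_h(a)\,da=\int\!\!\int_{-\infty}^{\tau(h,b)}w_h(z,b)\,dz\,db .
\]
The following two lemmas are proved below.

\begin{lem}\label{lem:reduce}
With $h=n^{-1/2}$, both $P(W\le q)$ and $P(W<q)$ equal $F_q(h)+o(h^s)$.
\end{lem}

\begin{lem}\label{lem:cauchy}
If $K\ge s+1$, there are numbers $c_j(q)$ such that, as $h\to0$ from either side,
\[
F_q(h)=P(t_{K-1}\le q)+\sum_{j=1}^sc_j(q)h^j+o(|h|^s).
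\]
\end{lem}

Together they give \eqref{eq:main}. Now replace $(q,h,a)$ by $(-q,-h,-a)$. This changes the sign of $G_h(a)$ and leaves $w_h(a)$ unchanged. Since $w_h$ has integral $1$ and $\{G_h=0\}$ is a null set,
\[
F_q(h)+F_{-q}(-h)=1 .
\]
Comparing coefficients gives $c_j(-q)=(-1)^{j+1}c_j(q)$. Subtracting $P(W<-q)$ from $P(W\le q)$ then gives \eqref{eq:sym}. \qed

\subsection{Proof of Lemma~\ref{lem:reduce}}

Write either event as $\{A\in\mathcal E\}$, and let $H_h(a)=h^{-1}\big(N(ha)-q|D(ha)|\big)$. Then $a\in\mathcal E$ if $H_h(a)<0$, and $a\notin\mathcal E$ if $H_h(a)>0$.

Let $\eta=2e^{-\gamma n}$ be as in Theorem~\ref{thm:BR}. If $|a|\le h^{-1/2}$ and $|a'-a|\le\eta$, then $ha'$ tends to $0$ uniformly. By \eqref{eq:taylor}, for large $n$,
\[
|H_h(a')-G_h(a)|\le|H_h(a')-G_h(a')|+C\eta\le\epsilon_h(1+|a|)^{s+1},
\]
where $\epsilon_h=o(h^s)$ does not depend on $a$ or $a'$. Define
\[
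\mathcal S=\{|a|>h^{-1/2}\}\cup\{|G_h(a)|\le\epsilon_h(1+|a|)^{s+1}\}.
\]
For $a\notin\mathcal S$, the function $H_h$ has the sign of $G_h(a)$ on the whole ball of radius $\eta$ about $a$. Hence $\mathcal S$ contains both the boundary set $\partial_\eta\mathcal E$ of Theorem~\ref{thm:BR} and the symmetric difference of $\mathcal E$ and $\{G_h\le0\}$. That theorem gives
\[
|P(A\in\mathcal E)-F_q(h)|\le o(h^s)+C\int_{\mathcal S}(1+|a|)^C\phi(a)\,da .
\]
The first part of $\mathcal S$ contributes less than any power of $h$. Because $G_h$ has slope at least $1/2$ in $z$, the second part meets the unit cube centered at $k\in\mathbb Z^{dK}$ in volume at most $C\epsilon_h(1+|k|)^{s+1}$. Summing over $k$ against the Gaussian weight gives $O(\epsilon_h)=o(h^s)$. \qed

\subsection{Proof of Lemma~\ref{lem:cauchy}}

Write
\[
F_q(h)=\int_{\{z\le q\rho\}}w_h(a)\,da+\int I(h,b)\,db,
\qquad I(h,b)=\int_{q\rho}^{\tau(h,b)}w_h(z,b)\,dz .
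\]
The first term is a polynomial in $h$ with constant term $P(t_{K-1}\le q)$, so it remains to expand the second. The function $w_h(z,b)$ is entire in $(h,z)$. For $|h|\le1$ and $|\im z|\le1$ it is bounded by $M(b)=C(1+|b|)^C\phi(b)$.

\paragraph{Holomorphic extension.}
Fix $b$ with $\rho>0$, which excludes only a null set. Put
\[
\lambda=\min(\rho,1),\qquad R=\frac{c\lambda}{(1+|b|)^2},
\]
with a constant $c\in(0,1]$ to be chosen. Let $h$ and $z$ be complex, with $|h|<R$ and $|z-q\rho|<2\lambda$. Then $a=(z,b)$ satisfies $|a|\le C(1+|b|)$. The vector $v=(v_N,v_D)=h^{-1}Q(ha)$ is a polynomial in $(h,z)$. We can choose $c$, independently of $b$, so that
\[
|ha|\le\delta\qquad\text{and}\qquad |v|\le C|h||a|^2\le\frac{\lambda}{6(1+|q|)} .
\]
Then $\sum_i(\Lambda b+v_D)_i^2=\rho^2(1+\zeta)$ with $|\zeta|\le3|v|/\rho\le1/2$. Using the principal square root, the formula
\[
G_h(z,b)=z+v_N-q\rho\sqrt{1+\zeta}
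\]
extends $G_h(z,b)$ holomorphically in $(h,z)$. Since $|\sqrt{1+\zeta}-1|\le|\zeta|$,
\[
|G_h(z,b)-(z-q\rho)|\le(1+3|q|)\,|v|\le\lambda/2 .
\]
By Rouch\'e's theorem, $G_h(\cdot,b)$ has exactly one zero in the disc $|z-q\rho|<\lambda$. This zero is simple, so it is holomorphic in $h$. For real $h$ it equals $\tau(h,b)$, because $G_h(\cdot,b)$ changes sign on $[q\rho-\lambda,q\rho+\lambda]$.

Thus $I(\cdot,b)$ extends holomorphically to $|h|<R$, where it is bounded by $\lambda M(b)$, and it vanishes at $h=0$. Cauchy's estimate gives
\begin{equation}\label{eq:coef}
I(h,b)=\sum_{j\ge1}I_j(b)h^j\quad(|h|<R),\qquad |I_j(b)|\le\lambda M(b)R^{-j}.
\end{equation}

\paragraph{Domination.}
For all real $h$ with $0<|h|\le1$, we claim that
\begin{equation}\label{eq:dom}
|h|^{-s}\,\Big|I(h,b)-\sum_{j=1}^sI_j(b)h^j\Big|\le C\lambda M(b)R^{-s}.
\end{equation}
If $|h|\le R/2$, this follows by summing the geometric tail in \eqref{eq:coef}. If $|h|>R/2$, then \eqref{eq:crude} gives
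\[
|I(h,b)|\le C|h||b|^2M(b)\le C\lambda M(b)\,|h|/R .
\]
With \eqref{eq:coef}, each term inside the absolute value is therefore at most $C\lambda M(b)(|h|/R)^j$ for some $1\le j\le s$. As $|h|/R>1/2$, the claim follows.

The right side of \eqref{eq:dom} is at most $C(1+\rho^{1-s})(1+|b|)^C\phi(b)$. After a rotation, $\rho$ is a constant multiple of the norm of $K-1$ coordinates of $b$. This bound is therefore integrable when $s-1<K-1$, which is our assumption. Since $R\le1$, it also dominates $I_1,\dots,I_s$. By \eqref{eq:coef}, the left side of \eqref{eq:dom} tends to $0$ with $h$ for each fixed $b$. Dominated convergence now gives
\[
\int I(h,b)\,db=\sum_{j=1}^s h^j\int I_j(b)\,db+o(|h|^s).
\]
This proves the lemma. \qed

\section{Proofs of Other Results}\label{app:other}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $h=n^{-1/2}$, let $Z$ be standard normal, and let $\Phi$ be its distribution function.

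(a) Take $X_1\sim N(0,I_2)$ and $f(x,y)=x+|y|^p$ with $p=r+1+\epsilon$. Then $N/h$ has the law of $Z+h^{p-1}V$. Here $V$ is independent of $Z$ and is a linear combination of $p$-th absolute powers of normal variables. Hence
\[
P(W\le0)=E\,\Phi(-h^{p-1}V)=\tfrac12-\phi(0)h^{r+\epsilon}EV+O(h^{2(r+\epsilon)}).
\]
The ratio $EV/(\sqrt K\,E|Z|^p)$ equals $1$ for B, $K^{-p/2}$ for S and SB, and $K^{1-p/2}-(K-1)^{1-p/2}$ for SJ. None of these is zero, since $p>2$.

(b) Take $d=1$, $f(x)=x$ and $\alpha=r+2+\epsilon$. Let $X_1$ have density proportional to $|g|+\im g$, where
\[
g(x)=(1-ix)^{-\alpha-1}=\frac1{\Gamma(\alpha+1)}\int_0^\infty u^\alpha e^{-u}e^{iux}\,du .
\]
All moments of order less than $\alpha$ are finite, and \eqref{eq:cramer} holds because there is a density. Since $|g|$ is even and $\im g$ is odd, sine inversion shows that the characteristic function $\varphi$ satisfies $\im\varphi(u)=\kappa u^\alpha e^{-u}$ for $u>0$, with $\kappa>0$. In particular $EX_1=0$. Let $\sigma^2$ be the variance and $\ell=nK$. All four statistics have the sign of $\bar X$, so the inversion formula of \citet{GP} gives
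\[
\tfrac12-P(W\le0)=\frac1\pi\int_0^\infty\im\big(\varphi(u)^\ell\big)\,\frac{du}{u}.
\]
We have $|\im(\varphi^\ell)|\le\ell|\varphi|^{\ell-1}|\im\varphi|$. As $\sup_{u\ge1}|\varphi(u)|<1$, the range $u\ge1$ contributes an exponentially small amount. On $[0,1]$ we have $|\varphi(u)|\le e^{-cu^2}$ for some $c>0$. Substituting $u=v/\sqrt\ell$ and using dominated convergence,
\[
\ell^{\alpha/2-1}\big(\tfrac12-P(W\le0)\big)\longrightarrow\frac\kappa\pi\int_0^\infty v^{\alpha-1}e^{-\sigma^2v^2/2}\,dv>0 .
\]
Finally, $\alpha/2-1=(r+\epsilon)/2$.

(c) Take $X_1\sim N(0,1)$ and $f(x)=x+x|x|^{p-1}$ with $p=2+\epsilon$. Let $\hat\sigma$ be the sample standard deviation of the batch means. We have
\[
(u-v)\big(f(u)-f(v)\big)\ge(u-v)^2+2^{1-p}|u-v|^{p+1}.
\]
Summing over pairs of batch means shows that the sample covariance of $\bar X_i$ and $f(\bar X_i)$ is at least $\hat\sigma^2+2\kappa\hat\sigma^{p+1}$, with $\kappa=2^{-p}/(K(K-1))$. By the Cauchy--Schwarz inequality, $|D|\ge\hat\sigma+2\kappa\hat\sigma^p$ for SB. The same holds for S, whose denominator is at least as large.

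Choose $q>0$ with $\sqrt K\,2^pq^{p-1}\le\kappa$. Suppose that $0<\hat\sigma\le1$ and $\sqrt K|\bar X|\le q(\hat\sigma+\kappa\hat\sigma^p)$. Then $|\bar X|\le2q\hat\sigma$, and
\[
|N|\le q(\hat\sigma+\kappa\hat\sigma^p)+\sqrt K(2q\hat\sigma)^p\le q|D| .
\]
The pair $(\sqrt K\bar X,\hat\sigma)$ has the law of $(hZ,h\rho)$, with $(K-1)\rho^2\sim\chi^2_{K-1}$ independent of $Z$. Therefore, for some $c>0$ and all large $n$,
\[
P(|W|\le q)\ge P\big(|Z|\le q\rho+q\kappa h^{p-1}\rho^p\big)-P(\rho>1/h)\ge P(|t_{K-1}|\le q)+c\,h^{1+\epsilon}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:allK}]
The condition $K\ge s+1$ entered only through Lemma~\ref{lem:cauchy}. It therefore suffices to show that $F_q$ is infinitely differentiable near $0$.

For B, SB and SJ the entries of $Q_D$ sum to zero, so $\tilde Q_D$ takes values in the range of $\Lambda$. Let $\Lambda^+$ be a linear right inverse on that range, and put
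\[
T(x)=x+\big(\tilde Q_N(x),\Lambda^+\tilde Q_D(x)\big),\qquad\text{so that}\qquad G_h(a)=G_0\big(h^{-1}T(ha)\big).
\]
For small $\delta$, the map $T-\mathrm{id}$ is $\frac12$-Lipschitz and compactly supported. Thus $T$ has a smooth inverse $U$, whose derivatives of each positive order are bounded, and $U(0)=0$. Let
\[
U_h(a)=h^{-1}U(ha)=\int_0^1U'(\theta ha)\,a\,d\theta .
\]
A change of variables gives
\[
F_q(h)=\int_{\{G_0\le0\}}w_h\big(U_h(a)\big)\det U'(ha)\,da .
\]
The domain no longer depends on $h$. Since $|U_h(a)|\ge\frac23|a|$, each $h$-derivative of the integrand is bounded, for $|h|\le1$, by a polynomial in $|a|$ times $e^{-2|a|^2/9}$. We may therefore differentiate under the integral any number of times.
\end{proof}

\section{Edgeworth Expansion for Sample Means}\label{app:edge}

The following is Theorem~20.1 of \citet{BR}, specialized to indicator functions. For $\mathcal E\subset\R^k$, let $\partial_\eta\mathcal E$ be the set of points $a$ such that the ball of radius $\eta$ about $a$ meets both $\mathcal E$ and its complement.

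\begin{thm}\label{thm:BR}
Let $\xi_1,\xi_2,\dots$ be i.i.d.\ in $\R^k$ with mean zero and identity covariance. Suppose that they satisfy Cram\'er's condition and that $E|\xi_1|^{s+2}<\infty$ for an integer $s\ge1$. There are constants $\gamma,C>0$ and a sequence $\beta_n=o(n^{-s/2})$ such that, for every Borel set $\mathcal E$, with $h=n^{-1/2}$ and $\eta=2e^{-\gamma n}$,
\[
\Big|P\Big(h\sum_{l=1}^n\xi_l\in\mathcal E\Big)-\int_{\mathcal E}w_h(a)\,da\Big|\le\beta_n+C\int_{\partial_\eta\mathcal E}\phi(a)\,da .
\]
Here $w_h(a)=\phi(a)\big(1+\sum_{j=1}^sh^jp_j(a)\big)$, and the $p_j$ are the Edgeworth polynomials determined by the cumulants of $\xi_1$.
\end{thm}

By its definition, $p_j\phi$ is a linear combination of partial derivatives of $\phi$ of orders $j+2,j+4,\dots,3j$. Hence $\int w_h=1$ and $w_{-h}(-a)=w_h(a)$ for every real $h$.

\end{document}
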